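\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\BB}{\operatorname{Bar}}
\newcommand{\spl}{\operatorname{spl}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\ev}{\operatorname{ev}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Additivity with one arbitrary factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
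\maketitle

\begin{abstract}
We study the Boardman--Vogt tensor product of topological operads when only one
factor is assumed to be well behaved. We show that if $P$ is the little
$k$-cubes operad, or any cofibrant $E_k$ operad, then $P\otimes -$ preserves all
weak equivalences of reduced operads. Consequently $P\otimes Q$ is an $E_{k+l}$
operad for every $E_l$ operad $Q$, however strict $Q$ may be. This settles a
question left open by Fiedorowicz and Vogt, whose additivity theorem needs both
factors to be cofibrant. We also show that it is not enough for one factor to be
axial: there is an axial $E_1$ operad whose tensor product with the associative
operad is not $E_2$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An $E_k$ structure and an $E_l$ structure that interchange up to coherent
homotopy amount to an $E_{k+l}$ structure \cite[Theorem 5.1.2.2]{ha}. If we ask
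for interchange to hold on the nose, the combined structure is governed by the
tensor product of Boardman and Vogt \cite{bv73}, and the corresponding statement
is false. The associative operad $\Ass$ is $E_1$, but by the Eckmann--Hilton
argument $\Ass\otimes\Ass$ is the commutative operad. In particular the tensor
product does not preserve weak equivalences. Some weakness has to be kept, and
the question is where it has to go.

Several positive results are known. Dunn \cite{dunn} proved additivity for tensor
powers of the little intervals operad $\cC_1$, and Brinkmeier \cite{brink}
extended this to all the little cubes operads $\cC_k$. Barata and Moerdijk
\cite{bm} gave a shorter proof, and Szczesny \cite{sz} treated equivariant and
framed little discs. Brun, Fiedorowicz and Vogt \cite{bfv} proved that
$\Ass\otimes\cC_k$ is $E_{k+1}$. Fiedorowicz and Vogt \cite{fv} proved that
$P\otimes Q$ is $E_{k+l}$ whenever $P$ is a cofibrant $E_k$ operad and $Q$ is a
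cofibrant $E_l$ operad. Each of these theorems constrains both factors. However,
Fiedorowicz and Vogt observe in \cite[Section 4]{fv} that the space of
\emph{binary} operations has the right homotopy type for an arbitrary $E_l$
operad $Q$, as soon as $P$ satisfies a cofibration condition. They suggest that
their theorem might accordingly hold under a weaker hypothesis, and leave the
matter open.

In this work we show that one of the factors can indeed be arbitrary. The idea
comes from the work of Cheng and Corner \cite{cc} on tricategories in which only
vertical composition is weak, which in turn builds on Joyal and Kock \cite{jk}.
Cheng and Corner use labelled points in a square, and treat the two directions
quite differently. In the weak direction they remember the exact height of each
point. In the strict direction the points slide freely, like beads on an abacus,
so that all that survives is the order of the beads on each rail. A configuration
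can be read as a word in many ways, and the readings are kept together in a
clique, that is, a family of objects with unique specified isomorphisms between
them. They show that this small amount of weakness produces every braided
monoidal category.

We will regard $P$ as the weak direction and $Q$ as the strict one. Each input of
an operation of $P\otimes Q$ has a ``height'', which is a unary operation of $P$
that we call its address. We keep the addresses exactly, and forget everything
else about the operations of $P$ that were used. Nothing is lost, because all
the ways of putting those operations back give the same answer. Over each family
of addresses there remains a space built from $Q$ alone. When the addresses fall
into separate rails, this space consists of one operation of $Q$ for each rail.

There is a difficulty that does not arise for points, which is that addresses
have width. Two of them can overlap a third without overlapping each other, and
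the space lying over such a family is a strict colimit that we have no reason to
expect to be homotopy invariant in $Q$. We do not try to control these spaces.
Instead we use the geometry of $\mathbb{R}^k$ to show that they contribute
nothing to the homotopy type of the whole.

\subsubsection*{Main construction}

For an operad $Q$ and a ``pattern'' $\tau$, which records which sets of inputs
can be separated from each other, we construct a space $Q[\tau]$ of slide classes
of words. We show that $(P\otimes Q)(V)$ is obtained by gluing together the
spaces $P(\tau)\times Q[\tau]$, where $P(\tau)$ is the space of families of
addresses exhibiting the pattern $\tau$.

\subsubsection*{Main theorem}

Let $P$ be $\cC_k$ or a cofibrant $E_k$ operad. Then $P\otimes-$ preserves all
weak equivalences of reduced operads, and $P\otimes Q$ is $E_{k+l}$ for every
$E_l$ operad $Q$.

\bigskip

No cofibrancy, freeness or well-pointedness is required of $Q$. The theorem comes
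with a formula for the homotopy type of $(P\otimes Q)(V)$ in terms of
configuration spaces, valid for every reduced $Q$. Up to weak equivalence it
contains the theorems of Dunn, Brinkmeier, Brun--Fiedorowicz--Vogt and
Fiedorowicz--Vogt quoted above, and its proof does not use them. On the other
hand, cofibration conditions on the address maps of $P$ are not enough, even if
we impose them in every arity. We give a counterexample in
Theorem~\ref{counter}.

The paper is organised as follows. Section~\ref{sec:hulls} describes tensor
products by generators and relations and introduces the class of operads that
will serve as the weak direction. Section~\ref{sec:prelim} collects standard
facts about homotopy colimits. In Section~\ref{sec:conf} we define patterns and
compare the spaces $P(\tau)$ with configuration spaces.
Section~\ref{sec:construction} contains the main construction, and
Section~\ref{sec:main} contains the main theorem and the counterexample. We list
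some remaining questions in Section~\ref{sec:future}.

\subsubsection*{How to read this paper quickly}

A reader who knows the subject can take the following route.
\begin{enumerate}
\item Hulls (Definition~\ref{hulls}) and patterns (Section~\ref{patterns}).
\item The statements of Propositions~\ref{cubes} and~\ref{cofconf}.
\item The description of $P\otimes Q$ in Proposition~\ref{coend}.
\item Section~\ref{sec:main}.
\end{enumerate}

\subsubsection*{Terminology conventions}

As in \cite{fv}, spaces are $k$-spaces and operads are symmetric and
\emph{reduced}, meaning that there is exactly one nullary operation. We index
operations by finite sets. A \emph{weak equivalence} of operads is a map that is
a weak homotopy equivalence in each arity. An $E_k$ operad is one that is
connected to $\cC_k$ by a zigzag of weak equivalences, and \emph{cofibrant}
refers to the model structure on reduced operads of \cite{bem}. Throughout,
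$1\le k,l<\infty$.

\section{Operads with hulls}\label{sec:hulls}

We begin by fixing a presentation of the tensor product. We then single out the
properties of the factor $P$ that will allow us to solve the word problem.

\subsection{Tensor products by terms}\label{terms}

For $p\in P(V)$ and $I\subseteq V$ we write $p|_I\in P(I)$ for the result of
putting the constant into all the other inputs.

A \emph{term} on a non-empty finite set $I$ is either the variable $v$, where
$I=\{v\}$, or an expression $r(t_B)_{B\in\sigma}$. Here $\sigma$ is a partition
of $I$, each $t_B$ is a term on the block $B$, and $r$ belongs to $P(\sigma)$ or
to $Q(\sigma)$. Terms form a space, namely a disjoint union over trees of
products of spaces of operations. The space $(P\otimes Q)(I)$ is its quotient by
the following relations, which may be applied to any subterm.
\begin{itemize}
\item[(T1)] Delete an identity of $Q$, or compose two adjacent operations of $Q$.
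\item[(T2)] The same for $P$.
\item[(T3)] Let $p\in P(R)$ and $q\in Q(S)$, and let $D\subseteq R\times S$ have
non-empty rows $D_i\subseteq S$ and non-empty columns $D^j\subseteq R$. Then for
terms $t_{ij}$ indexed by $D$,
\[
p\Big(q|_{D_i}(t_{ij})_{j\in D_i}\Big)_{i\in R}
= q\Big(p|_{D^j}(t_{ij})_{i\in D^j}\Big)_{j\in S}.
\]
\end{itemize}
The usual presentation allows constants and has only the case $D=R\times S$ of
(T3). There every expression without variables equals the unique constant.
Pruning such subexpressions is a continuous retraction onto our terms, and it
takes the usual relations to (T1)--(T3). Conversely (T3) follows from the usual
interchange law by filling the gaps in $D$ with the constant.

Geometric realisation preserves colimits and finite products. So if $P$ is a
simplicial operad, then $|P|\otimes Q$ is the realisation of the simplicial
object $P_m\otimes Q$.

\subsection{Addresses and hulls}

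Write $M$ for the monoid $P(1)$. The \emph{addresses} of $p\in P(V)$ are the
elements $p_v=p|_{\{v\}}$ of $M$. If $\sigma$ is a partition of $I$,
$p\in P(\sigma)$, and $\beta_B\in M^B$ for each block $B$, we write
$p\circ(\beta_B)\in M^I$ for the family whose value at $v\in B$ is
$p_B\,(\beta_B)_v$.

\begin{definition}\label{hulls}
The operad $P$ \emph{has hulls} if the following hold.
\begin{itemize}
\item[(H1)] The address map embeds $P(V)$ as a closed subspace of $M^V$.
\item[(H2)] The monoid $M$ is left cancellative and has no units other than $1$.
Every non-empty finite family $\alpha$ in $M$ has a greatest common left divisor
$h(\alpha)$, its \emph{hull}. Writing $\alpha=h(\alpha)\beta$, both $h(\alpha)$
and $\beta$ depend continuously on $\alpha$.
\item[(H3)] If $c\in M$, $\alpha\in M^V$ and $c\alpha\in P(V)$, then
$\alpha\in P(V)$.
\end{itemize}
\end{definition}

It follows from (H2) that $h(c\alpha)=c\,h(\alpha)$.

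\begin{examples}\label{ex}
(1) The operad $\cC_k$ has hulls. An address is a little cube, left divisibility
is containment, and the hull of a family is its bounding box.

(2) Take a set of generators $a$, each with a non-empty finite set of inputs, and
let $P$ be the reduced operad in sets that they freely generate. Its algebras are
pointed sets equipped with an operation for each $a$, preserving the base point.
We call such operads \emph{free}. Here $M$ is the free monoid on the pairs
$(a,i)$, with $i$ an input of $a$. Call two addresses \emph{apart} if they have
the form $u\,(a,i)\,y$ and $u\,(a,i')\,y'$ with $i\ne i'$. An operation is a
tree, and is determined by the paths from its root to its inputs. This identifies
$P(V)$ with the set of families of addresses that are pairwise apart. So $P$ has
hulls, given by longest common prefixes.
\end{examples}

For one binary generator, the addresses in (2) are the dyadic intervals produced
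by stacking boxes vertically as in \cite{cc}. Bremner and Dotsenko \cite{bd} use
this kind of geometric description to study tensor products of free operads.

\subsection{The standard cofibrant operad}\label{standard}

Starting from the initial reduced operad, attach free cells by the small object
argument to obtain a simplicial operad $W$ with a weak equivalence
$\rho\colon W\to\Sing\cC_k$. In each simplicial degree a cell attachment just
adds generators, so each $W_m$ is free in the sense of Examples~\ref{ex}. The
realisation $|W|$ is a cofibrant $E_k$ operad.

Any other cofibrant $E_k$ operad $P$ is homotopy equivalent to $|W|$ through
operad maps. A homotopy $P\to (P')^{[0,1]}$ induces a homotopy
$P\otimes Q\to(P'\otimes Q)^{[0,1]}$, so $P\otimes Q$ is homotopy equivalent to
$|W|\otimes Q$, naturally in $Q$. This reduction is taken from
\cite[Section 4]{fv}. It means that we only have to consider $\cC_k$ and $|W|$.

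\section{Preliminaries on homotopy colimits}\label{sec:prelim}

The material in this section is standard. We use two facts about arbitrary spaces
without further comment: pushouts along closed cofibrations preserve weak
equivalences, and so do homotopy colimits (see \cite[Appendix A]{di}).

The first result plays the part that cliques play in \cite{cc}. It allows us to
make all possible choices at once, provided that the choices at each point form a
contractible poset.

\begin{theorem}[{\cite[Theorem A.3.1]{ha}}]\label{svk}
Let $j\mapsto O_j$ be an order-preserving map from a poset $J$ to the open
subsets of a space $X$. Suppose that for each $x\in X$ the poset
$\{j : x\in O_j\}$ has weakly contractible nerve. Then
$\hocolim_j O_j\to X$ is a weak equivalence.
\end{theorem}

Now let $\cS$ be a finite poset, and let $X$ and $F$ be a contravariant and a
covariant functor from $\cS$ to spaces. We write $X\otimes_{\cS}F$ for their
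coend. We write $\BB(X,\cS,F)$ for the bar construction, which is the realisation
of the simplicial space
\[
[n]\ \longmapsto\coprod_{\tau_0\le\dots\le\tau_n}X(\tau_n)\times F(\tau_0).
\]
By edgewise subdivision it is also the homotopy colimit of
$X(\tau')\times F(\tau)$ over the poset of pairs $\tau\le\tau'$.

\begin{lemma}\label{restrict}
Let the $X(\tau)$ be closed subspaces of a fixed space, and let
$\Pi\subseteq\cS$. Suppose that:
\begin{enumerate}
\item for each point $x$ there is $\tau(x)\in\cS$ such that $x\in X(\tau)$ if and
only if $\tau\le\tau(x)$;
\item the inclusion of $\partial X(\tau)=\bigcup_{\tau'>\tau}X(\tau')$ in
$X(\tau)$ is a closed cofibration, for each $\tau$;
\item the map $\hocolim_{\pi\in\Pi,\ \pi\ge\tau}X(\pi)\to X(\tau)$ is a weak
equivalence, for each $\tau$.
\end{enumerate}
Then for every $F$ the map $\BB(X,\Pi,F)\to X\otimes_{\cS}F$ is a weak
equivalence.
\end{lemma}

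\begin{proof}
List the elements of $\cS$ as $\tau_1,\tau_2,\dots$, with larger elements first.
Let $X^t\subseteq X$ be the subfunctor of points with
$\tau(x)\in\{\tau_1,\dots,\tau_t\}$. By (1), $X^t$ is obtained from $X^{t-1}$ by
pushing out along
\[
\cS(-,\tau_t)\times\partial X(\tau_t)\longrightarrow\cS(-,\tau_t)\times X(\tau_t).
\]
Bar constructions and coends preserve pushouts and products with a space, and
they agree up to homotopy on representables. So (2) and induction show that
$\BB(X,\cS,F)\to X\otimes_{\cS}F$ is a weak equivalence.

Let $X'(\tau)=\BB(X,\Pi,\cS(\tau,-))$, which is the homotopy colimit in (3). We
have a commutative square
\[
\begin{CD}
\BB(X',\cS,F) @>>> \BB(X,\cS,F)\\
@VVV @VVV\\
\BB(X,\Pi,F) @>>> X\otimes_{\cS}F.
\end{CD}
\]
The top map is a weak equivalence by (3). The left map is one because it is
obtained by applying $\BB(X,\Pi,-)$ to the standard resolution
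$\BB(\cS,\cS,F)\to F$. We have just dealt with the right map, so the result
follows.
\end{proof}

The point of the lemma is that the values of $F$ outside $\Pi$ have disappeared,
although nothing was assumed about them.

\section{Configurations of addresses}\label{sec:conf}

In this section we sort families of addresses according to how they can be
separated. We then show that for our two $E_k$ operads the resulting spaces are
configuration spaces up to weak equivalence. The operad $Q$ plays no part yet.

\subsection{Patterns}\label{patterns}

Fix a non-empty finite set $V$. A \emph{partial partition} of $V$ is a partition
of a non-empty subset of $V$.

\begin{definition}
A \emph{pattern} on $V$ is a set $\tau$ of partial partitions which contains all
those with one block and is closed under the following operations.
\begin{itemize}
\item Restriction: intersect all the blocks with a subset, discarding empty ones.
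\item Substitution: replace a block $B$ by the blocks of a partition of $B$ that
belongs to $\tau$.
\end{itemize}
We write $\bar\tau$ for the set of all coarsenings of members of $\tau$, and call
$\tau$ \emph{saturated} if $\tau=\bar\tau$. Patterns are ordered by inclusion.
\end{definition}

If two partitions of the same subset belong to $\tau$ then so does their common
refinement, by restriction and substitution. The set $\bar\tau$ is again a
pattern. It is clearly closed under restriction. For substitution, choose members
of $\tau$ refining the two given partitions, and substitute restrictions of the
second into the blocks of the first.

A graph $\Gamma$ on $V$ gives a saturated pattern $\tau_\Gamma$, consisting of the
partial partitions in which any two elements of different blocks are adjacent.
Conversely a pattern $\tau$ gives a graph $\Gamma_\tau$, in which $v$ and $w$ are
adjacent when $\{\{v\},\{w\}\}\in\tau$. By restriction,
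\begin{equation}\label{galois}
\tau\subseteq\tau_\Gamma\quad\text{if and only if}\quad\Gamma_\tau\subseteq\Gamma.
\end{equation}

Let $\Pi_V$ be the poset of partitions of $V$, with finer partitions larger. We
think of the blocks as rails. For $\pi\in\Pi_V$, let $\Gamma_\pi$ be the graph
joining elements of different blocks and let $\tau_\pi$ be its pattern. In this
way we regard $\Pi_V$ as a subposet of the saturated patterns.

\begin{definition}
Let $P$ have hulls and let $\alpha\in M^V$. A partition $\sigma$ of
$I\subseteq V$ \emph{splits} $\alpha$ if $\alpha|_I=p\circ(\beta_B)$ for some
$p\in P(\sigma)$ and some families $\beta_B$. We write $\spl(\alpha)$ for the set
of partial partitions that split $\alpha$, and $\sep(\alpha)$ for the set of
their coarsenings. For a saturated pattern $\tau$ we put
\[
P(\tau)=\{\alpha\in M^V:\tau\subseteq\sep(\alpha)\}.
\]
\end{definition}

If $\alpha|_I=p\circ(\beta_B)$ then $h(\alpha|_B)=p_B\,h(\beta_B)$. Thus $\sigma$
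splits $\alpha$ exactly when the family of hulls $h(\alpha|_B)$ belongs to
$P(\sigma)$. This is a closed condition on $\alpha$, so $P(\tau)$ is closed. By
(H3) we have
\begin{equation}\label{invariance}
\spl(c\alpha)=\spl(\alpha)\qquad(c\in M).
\end{equation}
The set $\spl(\alpha)$ is a pattern. For restriction, we restrict $p$ and the
$\beta_B$. For substitution, a partition of $B$ that splits
$\alpha|_B=p_B\beta_B$ also splits $\beta_B$ by \eqref{invariance}, and we compose
the two operations of $P$. Note also that maps of operads preserve splittings.

Finally, for an open set $U\subseteq(0,1)^k$ we put
\[
\Conf_\Gamma(U)=\{x\in U^V: x_v\ne x_w\text{ whenever $v,w$ are adjacent in }\Gamma\}.
\]
We omit $U$ when it is the whole open cube, and write $\Conf_\pi$ for
$\Conf_{\Gamma_\pi}$.

\subsection{Little cubes}

The idea here is the one used by Dunn \cite{dunn}: sufficiently small cubes can be
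separated by cuts parallel to the axes.

\begin{proposition}\label{cubes}
For every saturated pattern $\tau$, taking centres gives a homotopy equivalence
$\cC_k(\tau)\to\Conf_{\Gamma_\tau}$.
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma_\tau$ and $n=|V|$, and use the supremum norm. For
$x\in\Conf_\Gamma$, let $\delta(x)>0$ be the minimum of the distances from the
$x_v$ to the boundary and the distances $|x_v-x_w|$ for adjacent $v,w$. Put
$\varepsilon(x)=\delta(x)/2n$.

We claim that any family $\alpha$ of cubes with centres $x$ and all sides at most
$\varepsilon(x)$ lies in $\cC_k(\tau)$. Let $\sigma\in\tau$ be a partition of $I$.
Project the interiors of the cubes indexed by $I$ to each axis, and take the
connected components of the union. Each component has length at most
$n\varepsilon(x)$. Put two cubes in the same group if they project into the same
component on every axis. The hulls of different groups have disjoint interiors, so
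the groups split $\alpha$. Two centres in the same group are at distance less than
$\delta(x)$, so their indices are not adjacent, and therefore lie in the same
block of $\sigma$. Thus $\sigma\in\sep(\alpha)$, proving the claim.

Taking all sides equal to $\varepsilon(x)$ now defines a section of the centre
map. We deform $\cC_k(\tau)$ into this section, keeping the centres fixed, in two
stages. First shrink each side of length $s$ to length $\min(s,\varepsilon(x))$;
this preserves splittings. Then expand each side to $\varepsilon(x)$; this stays
in $\cC_k(\tau)$ by the claim.
\end{proof}

\subsection{The standard cofibrant operad}

In a free operad nothing can be shrunk, so we need another argument. In return
the patterns are simpler. Recall that a \emph{cograph} is a graph built from
single vertices by disjoint unions and joins, where the join of two graphs adds
all edges between them. Induced subgraphs of cographs are cographs, and so are the
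graphs $\Gamma_\pi$.

\begin{lemma}\label{cographs}
Let $P$ be free and $\alpha\in M^V$. Let $\Gamma(\alpha)$ be the graph joining $v$
and $w$ when $\alpha_v$ and $\alpha_w$ are apart. Then $\Gamma(\alpha)$ is a
cograph and $\sep(\alpha)=\tau_{\Gamma(\alpha)}$.
\end{lemma}

\begin{proof}
We use induction on the total length of the addresses. Let $\beta_{a,i}$ be the
family obtained by taking the addresses that begin with $(a,i)$ and deleting that
letter. Then $\Gamma(\alpha)$ is the disjoint union of an isolated vertex for each
empty address and, for each $a$, the join over $i$ of the graphs
$\Gamma(\beta_{a,i})$. So it is a cograph.

We have $\sep(\alpha)\subseteq\tau_{\Gamma(\alpha)}$ by \eqref{galois}.
Conversely let $\sigma\in\tau_{\Gamma(\alpha)}$ be a partition of $I$ with at
least two blocks. The graph induced on $I$ is connected, so all the addresses in
$I$ begin with the same generator $a$. Sorting them by the input $i$ of $a$ gives
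a splitting. By induction the restriction of $\sigma$ to each of its blocks is
refined by a splitting, and substitution gives a splitting that refines $\sigma$.
\end{proof}

For a cograph $\Gamma$, the sets $W_m(\tau_\Gamma)$ form a simplicial subset
$W(\Gamma)$ of $W(1)^V$. It consists of the families in which adjacent vertices
have addresses that are apart. Applying $\rho$ and taking centres gives a map to
$\Sing\Conf_\Gamma$.

\begin{proposition}\label{cofconf}
For every cograph $\Gamma$ the centre map $W(\Gamma)\to\Sing\Conf_\Gamma$ is a
weak equivalence.
\end{proposition}

The idea is that a join of graphs corresponds to a coproduct of $W$-algebras. We
can then compute that coproduct by the kind of local-to-global argument that is
familiar from factorisation homology \cite[Section 5.5]{ha}.

\begin{proof}
We use induction on the number of vertices. With at most one vertex both sides are
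weakly contractible, and both sides take disjoint unions to products. So suppose
that $\Gamma$ is the join of cographs $\Gamma_1,\Gamma_2$ on non-empty sets
$V_1,V_2$.

\medskip\noindent\emph{Step 1: a coproduct.}
Define a simplicial $W$-algebra $A_\Gamma$ as follows. An $m$-simplex is a finite
subset $x\subseteq W_m(1)\times V$ such that, for distinct members $(u,v)$ and
$(u',v')$ with $v,v'$ equal or adjacent, the addresses $u$ and $u'$ are apart. The
action is $p(x_i)_i=\bigcup_i p_i x_i$. Counting the occurrences of each $v$ grades
$A_\Gamma$ by $\mathbb{N}^V$. The part in which each element of $I\subseteq V$
occurs once, and no others occur, is $W(\Gamma|_I)$.

If $x$ is non-empty and all its addresses begin with the same generator $a$, then
$x=a(x_i)_i$ in a unique way, and the $x_i$ have smaller total length. No other
non-empty $x$ is a value of a generator. Hence in each degree $A_\Gamma$ is the
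free algebra on those other non-empty sets $x$.

If $x$ involves both $V_1$ and $V_2$, then every address on one side is apart from
every address on the other, so they all begin with the same generator. Thus the
basis of $A_\Gamma$ is the disjoint union of the bases of $A_1=A_{\Gamma_1}$ and
$A_2=A_{\Gamma_2}$. That is, $A_\Gamma$ is the coproduct of $A_1$ and $A_2$.

\medskip\noindent\emph{Step 2: a resolution.}
Let $T$ and $T'$ be the free algebra monads of $W$ and $\Sing\cC_k$ on simplicial
sets, so that $TY=\coprod_r W(r)\times_{\Sigma_r}Y^r$. The symmetric groups act
freely on both operads, so $\rho$ induces a weak equivalence $TY\to T'Y$ for all
$Y$. We identify bisimplicial sets with their diagonals.

The coproduct of the bar resolutions $T^{\bullet+1}A_i\to A_i$ (see \cite{may}) is
a map
\[
E_\bullet=T(T^\bullet A_1\sqcup T^\bullet A_2)\longrightarrow A_\Gamma .
\]
In each degree $m$ the algebras $A_i$ are free, so their resolutions have extra
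degeneracies which are maps of algebras. Hence this map is a weak equivalence. So
is the map
\[
E_\bullet\longrightarrow D_\bullet=T'(T^\bullet A_1\sqcup T^\bullet A_2).
\]
Both maps preserve the grading. Let $D_V$ be the part of $D_\bullet$ in which each
element of $V$ occurs once. Composing addresses and taking centres defines a map
$D_V\to\Sing\Conf_\Gamma$, which agrees on $E_\bullet$ with the centre map of
$W(\Gamma)$. So it is enough to show that this map is a weak equivalence.

\medskip\noindent\emph{Step 3: the local calculation.}
Let $U$ be a finite set of disjoint open boxes in $(0,1)^k$, each coloured $1$ or
$2$, and let $U_i$ be the union of those of colour $i$. We order such sets by
inclusion of both $U_1$ and $U_2$. Let $D^U_\bullet\subseteq D_\bullet$ be the part
in which each outermost cube that carries an element of $T^\bullet A_i$ has its
interior in $U_i$. Rescaling each box gives
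\[
D^U_\bullet\cong\prod_{b\in U}T'T^\bullet A_{\mathrm{colour}(b)},
\]
and we have weak equivalences
$T'T^\bullet A_i\leftarrow T^{\bullet+1}A_i\to A_i$ compatible with centres. So
$D^U_V$ is weakly equivalent to
\[
\coprod_{f}\ \prod_{b\in U}W\big(\Gamma|_{f^{-1}(b)}\big),
\]
where $f\colon V\to U$ runs over the functions that send $V_i$ to boxes of colour
$i$. The graphs here are smaller than $\Gamma$. By induction, the centre map is
therefore a weak equivalence from $D^U_V$ to the singular complex of
\[
O_U=\Conf_{\Gamma_1}(U_1)\times\Conf_{\Gamma_2}(U_2)\subseteq\Conf_\Gamma .
\]

\medskip\noindent\emph{Step 4: assembling.}
Consider the commutative square
\[
\begin{CD}
\hocolim_U D^U_V @>>> D_V\\
@VVV @VVV\\
\hocolim_U\Sing O_U @>>> \Sing\Conf_\Gamma .
\end{CD}
\]
The left map is a weak equivalence by Step 3. For $x\in\Conf_\Gamma$, the poset of
those $U$ with $x\in O_U$ is non-empty and any two of its elements have a lower
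bound: take small boxes round the distinct points of $x$, each of which has a
well-defined colour. So the bottom map is a weak equivalence by Theorem~\ref{svk}.

For the top map, let $\cC^U(r,s)\subseteq\cC_k(r+s)$ be the subspace in which the
first $r$ cubes have interiors in $U_1$ and the last $s$ in $U_2$. Taking centres
and applying Theorem~\ref{svk} in the same way, this time to the ordinary
configuration space of $r+s$ points, shows that
$\hocolim_U\cC^U(r,s)\to\cC_k(r+s)$ is a weak equivalence. Now
\[
D_n=\coprod_{r,s}\Sing\cC_k(r+s)\times_{\Sigma_r\times\Sigma_s}
\big((T^nA_1)^r\times(T^nA_2)^s\big),
\]
and $D^U_n$ is given by the same formula with $\cC^U(r,s)$. The groups act freely,
so $\hocolim_U D^U_n\to D_n$ is a weak equivalence for each $n$. Hence the top map
is a weak equivalence, and so the right map is one too.
\end{proof}

\section{The main construction}\label{sec:construction}

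We now bring in an arbitrary operad $Q$. The plan is to take a term, record its
addresses, and replace each operation of $P$ by a bracket that says only that its
arguments have been separated.

\subsection{Words and slide classes}

A \emph{word} is defined like a term, except that expressions $p(t_B)$ with $p$ in
$P$ are replaced by unlabelled brackets $[w_B]_{B\in\sigma}$. For a pattern $\tau$,
a \emph{$\tau$-word} is one in which the partition $\sigma$ at every bracket
belongs to $\tau$. Erasing the labels from (T1)--(T3) gives the following
\emph{slides}, which may be applied to any subword.
\begin{itemize}
\item[(S1)] Delete an identity of $Q$, or compose two adjacent operations of $Q$.
\item[(S2)] Replace $[w]$ by $w$, or merge two adjacent brackets.
\item[(S3)] $\big[\,q|_{D_i}(w_{ij})_{j\in D_i}\big]_{i\in R}
= q\big([w_{ij}]_{i\in D^j}\big)_{j\in S}$, with $q$ and $D$ as in (T3).
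\end{itemize}

\begin{definition}
For non-empty $I\subseteq V$, let $Q[\tau](I)$ be the quotient of the space of
$\tau$-words on $I$ by those slides in which both sides are $\tau$-words. We write
$Q[\tau]$ for $Q[\tau](V)$. It is a covariant functor of $\tau$ and of $Q$.
\end{definition}

We restrict a word to a non-empty subset of its variables by deleting the other
variables, deleting the subwords that become empty, and restricting the operations
of $Q$ accordingly. This takes $\tau$-words to $\tau$-words, and takes each slide
to a slide or an equality. So it gives maps $Q[\tau](I)\to Q[\tau](J)$ for
$J\subseteq I$.

\subsection{Unravelling the definition}

We first show that separated variables do not interact.

\begin{lemma}\label{product}
If $\sigma\in\tau$ is a partition of $I$, then restriction is a homeomorphism
$Q[\tau](I)\to\prod_{B\in\sigma}Q[\tau](B)$, whose inverse is the bracket.
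\end{lemma}

\begin{proof}
Both maps are continuous, and restricting $[w_B]_B$ to $B$ gives $w_B$ by (S2). It
remains to show that $w=[w|_B]_B$ in $Q[\tau](I)$. We use induction on $w$, for
all $\sigma$ at once, and omit empty restrictions from the notation. For a
variable this is (S2). Otherwise we have one of
\begin{gather*}
q(w_j)_j=q\big([w_j|_B]_B\big)_j=\big[\,q(w_j)_j|_B\big]_B,\\
[w_j]_j=\big[[w_j|_B]_B\big]_j=[w_j|_B]_{j,B}=\big[[w_j|_B]_j\big]_B .
\end{gather*}
In each line the first step is the inductive hypothesis. The remaining steps are
(S3) and (S2). All the words that occur are $\tau$-words, because $\tau$ is closed
under restriction and substitution.
\end{proof}

In particular let $\pi\in\Pi_V$. Inside a block of $\pi$ the pattern $\tau_\pi$
allows only brackets with one entry, and these can be deleted. Hence
\begin{equation}\label{rails}
Q[\tau_\pi]\cong\prod_{B\in\pi}Q(B),
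\end{equation}
and refining $\pi$ corresponds to restricting operations. We write $Q[\pi]$ for
this product. For $Q=\Ass$ it is the set of ways to order the beads on each rail,
so we recover the slide classes of \cite{cc}.

\begin{lemma}\label{saturate}
The map $\iota\colon Q[\tau](I)\to Q[\bar\tau](I)$ is a homeomorphism.
\end{lemma}

\begin{proof}
Let $\sigma\in\bar\tau$ be a partition of a subset $J$. Restriction
$Q[\tau](J)\to\prod_{B\in\sigma}Q[\tau](B)$ is a homeomorphism, since by
Lemma~\ref{product} both sides are the product over the blocks of a refinement of
$\sigma$ lying in $\tau$. Use its inverse to define a bracket over $\sigma$ on the
spaces $Q[\tau](B)$. For $\sigma\in\tau$ this is the bracket we already had.

These brackets satisfy (S2), because the two sides have the same restrictions to
the innermost blocks. They satisfy (S3), because the two sides have the same
restrictions to the rows. So evaluating $\bar\tau$-words gives a continuous map
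$r\colon Q[\bar\tau](I)\to Q[\tau](I)$ with $r\iota=1$. The map $\iota$ preserves
restrictions, so by Lemma~\ref{product} for $\bar\tau$ it preserves the new
brackets. It also preserves the operations of $Q$, so $\iota r=1$.
\end{proof}

\subsection{The tensor product}

Let $P$ have hulls. A term $t$ on $V$ has a family of addresses
$\alpha(t)\in M^V$, where $\alpha(t)_v$ is the product of the addresses of the
$P$-inputs on the path from the root to $v$. Erasing the operations of $P$ gives a
word $w(t)$, all of whose brackets split $\alpha(t)$. The relations (T1)--(T3)
preserve $\alpha(t)$ and change $w(t)$ by slides. So we have a function
\[
\Phi\colon(P\otimes Q)(V)\longrightarrow
\big\{(\alpha,w):\alpha\in M^V,\ w\in Q[\spl(\alpha)]\big\}.
\]

To go back we have to put the labels on the brackets again. In general this can be
done in many ways. However, every choice can be compared with the one given by
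hulls, so all of these readings of the word agree. This is the analogue of the
clique of readings of a configuration in \cite{cc}.

\begin{lemma}\label{bijection}
The function $\Phi$ is a bijection. For each pattern $\upsilon$, its inverse
induces a continuous map
$\{\alpha:\upsilon\subseteq\spl(\alpha)\}\times Q[\upsilon]\to(P\otimes Q)(V)$.
\end{lemma}

\begin{proof}
For a $\spl(\alpha)$-word $w$ we define $\ev(w,\alpha)\in P\otimes Q$ recursively
by
\begin{align*}
\ev(v,\alpha)&=\alpha_v,\\
\ev\big(q(w_B)_B,\alpha\big)&=q\big(\ev(w_B,\alpha|_B)\big)_B,\\
\ev\big([w_B]_B,\alpha\big)&=p\big(\ev(w_B,\beta_B)\big)_B .
\end{align*}
In the last line $p$ is the operation with addresses $h(\alpha|_B)$, and
$\alpha|_B=p_B\beta_B$. By \eqref{invariance}, $w_B$ is a $\spl(\beta_B)$-word, so
the recursion makes sense. By (H1) and (H2), $\ev$ is continuous in $\alpha$ and in
the operations of $Q$ that occur in $w$.

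Induction on $w$ shows that $\ev(w,c\alpha)=c\circ\ev(w,\alpha)$ for $c\in M$. At
an operation of $Q$ this is interchange with the unary operation $c$. At a bracket
it holds because $p$ is replaced by $c\circ p$ and the $\beta_B$ do not change. It
follows that
\begin{equation}\label{anylabel}
\ev\big([w_B]_B,\ p\circ(\beta_B)\big)=p\big(\ev(w_B,\beta_B)\big)_B
\end{equation}
for \emph{every} $p\in P(\sigma)$ and all families $\beta_B$ for which the right
side is defined. Indeed, write $\beta_B=h(\beta_B)\beta'_B$. The operation used to
define the left side is the composite of $p$ with the unary operations
$h(\beta_B)$, and $h(\beta_B)\circ\ev(w_B,\beta_B')=\ev(w_B,\beta_B)$.

We check that $\ev(-,\alpha)$ respects slides between $\spl(\alpha)$-words. By the
recursion and \eqref{invariance} we may assume that the slide takes place at the
root. For (S1), and for deleting a bracket with one entry, there is nothing more to
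do. For merging brackets, write $\alpha=p\circ(\beta_B)$ using the outer bracket.
The inner bracket splits the relevant $\beta_B$, by means of some operation $p'$.
By \eqref{anylabel} both sides are then the composite of $p$ and $p'$ applied to
the same arguments. For (S3), the rows split $\alpha$, say by means of
$p\in P(R)$. By \eqref{anylabel} we may use $p$ for the bracket on the left and the
$p|_{D^j}$ for the brackets on the right. The required equation is then (T3).

Finally, \eqref{anylabel} and induction give $\ev(w(t),\alpha(t))=t$ for each term
$t$. In the other direction, $\ev(w,\alpha)$ is represented by a term with
addresses $\alpha$ whose word is $w$ with a bracket round each variable. So $\ev$
is inverse to $\Phi$.
\end{proof}

\begin{proposition}\label{coend}
Let $P$ have hulls, and let $\cS$ be a set of saturated patterns on $V$ that
contains $\sep(\alpha)$ for every $\alpha\in M^V$. For every operad $Q$ there is a
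homeomorphism
\[
(P\otimes Q)(V)\ \cong\ P(-)\otimes_{\cS}Q[-].
\]
It is natural in $Q$, and in $P$ for maps between operads with hulls.
\end{proposition}

\begin{proof}
For each $\alpha$, the poset of $\tau\in\cS$ with $\alpha\in P(\tau)$ has the
greatest element $\sep(\alpha)$. So the underlying set of the coend is
$\coprod_\alpha Q[\sep(\alpha)]$. Lemmas~\ref{saturate} and~\ref{bijection} give a
bijection with $(P\otimes Q)(V)$, induced by $t\mapsto(\alpha(t),w(t))$. This
description makes naturality clear.

To see that it is continuous, consider the terms with a given underlying tree. They
are covered by the finitely many closed sets on which $\alpha(t)\in P(\tau)$, where
$\tau\in\cS$ contains the partitions at all the brackets of $w(t)$. On each of these
sets we have a continuous map to $P(\tau)\times Q[\tau]$.

For the inverse, $P(\tau)$ is the union of the finitely many closed sets
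$\{\alpha:\upsilon\subseteq\spl(\alpha)\}$ with $\tau\subseteq\bar\upsilon$. Over
each of them the inverse is given by the map
$Q[\tau]\to Q[\bar\upsilon]\cong Q[\upsilon]$ followed by $\ev$, and so is
continuous.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{Invariance and additivity}

We can now discard every pattern that does not come from a partition into rails.

\begin{proposition}\label{formula}
Let $P$ be $\cC_k$ or $|W|$. For every operad $Q$ there are weak equivalences,
natural in $Q$,
\[
\BB(\Conf_\bullet,\Pi_V,Q[\bullet])\longleftarrow
\BB(P(\tau_\bullet),\Pi_V,Q[\bullet])\longrightarrow(P\otimes Q)(V),
\]
where for $P=|W|$ we write $P(\tau_\Gamma)$ for $|W(\Gamma)|$. Moreover
$\rho\otimes Q\colon|W|\otimes Q\to\cC_k\otimes Q$ is a weak equivalence.
\end{proposition}

\begin{proof}
For $P=\cC_k$, let $\cS$ consist of all saturated patterns. For $P=|W|$, let $\cS$
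consist of the $\tau_\Gamma$ with $\Gamma$ a cograph. In both cases
$\Pi_V\subseteq\cS$ and
\[
(P\otimes Q)(V)\cong P(-)\otimes_{\cS}Q[-].
\]
In the first case this is Proposition~\ref{coend}. In the second we apply that
proposition to each $W_m$, using Lemma~\ref{cographs}, and take realisations.

We check the hypotheses of Lemma~\ref{restrict} for $X(\tau)=P(\tau)$. Condition
(1) holds with $\tau(\alpha)=\sep(\alpha)$; for $|W|$ we use the simplex whose
interior contains the given point. For $|W|$, the inclusions in (2) are inclusions
of subcomplexes. For $\cC_k$ they are closed inclusions of semialgebraic sets. Such
sets are absolute neighbourhood retracts, so these inclusions are cofibrations.

By Propositions~\ref{cubes} and~\ref{cofconf}, taking centres gives weak
equivalences $P(\tau)\to\Conf_{\Gamma_\tau}$ that are natural in $\tau\in\cS$. In
view of \eqref{galois}, condition (3) therefore says that
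\[
\hocolim_{\pi\,:\ \Gamma_\pi\supseteq\Gamma}\Conf_\pi\longrightarrow\Conf_\Gamma
\]
is a weak equivalence, where $\Gamma=\Gamma_\tau$. Given $x\in\Conf_\Gamma$, let
$\pi_x$ be the partition of $V$ into the fibres of $x$. It is the finest partition
$\pi$ with $x\in\Conf_\pi$, and $\Gamma_{\pi_x}\supseteq\Gamma$. So
Theorem~\ref{svk} applies, and (3) holds.

Lemma~\ref{restrict} and \eqref{rails} now show that the right-hand map in the
statement is a weak equivalence. The left-hand map is one because the centre maps
are. Finally $\rho$ commutes with both maps, so $\rho\otimes Q$ is a weak
equivalence.
\end{proof}

To identify the operad $P\otimes Q$ we need one value of $Q$ for which the answer
is known. The following is the theorem of Dunn and Brinkmeier. We include a proof
because it follows quickly from the formula.

\begin{proposition}[\cite{dunn,brink,bm}]\label{dunn}
The canonical map $\cC_k\otimes\cC_l\to\cC_{k+l}$ is a weak equivalence.
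\end{proposition}

\begin{proof}
By Proposition~\ref{formula}, $(\cC_k\otimes\cC_l)(V)$ is weakly equivalent to the
homotopy colimit of $\cC_k(\tau_{\pi'})\times\cC_l[\pi]$ over pairs
$\pi\le\pi'$. The canonical map sends $(\alpha,(q_B))$ to the family of cubes
$\alpha_v\times(q_B)_v$, as we see by restricting to each $v$. Taking centres, this
term of the diagram maps by a weak equivalence to
\[
O_{\pi,\pi'}=\{(x,y): x\in\Conf_{\pi'},\ \
y\colon V\to(0,1)^l\text{ is injective on each block of }\pi\}.
\]
This is an open subset of the space of configurations of distinct points in
$(0,1)^{k+l}$, to which $\cC_{k+l}(V)$ is equivalent.

Given such a configuration $(x,y)$, let $J$ be the poset of those $\pi\le\pi_x$ on
whose blocks $y$ is injective. It has the greatest element $\pi_x$. We have
$(x,y)\in O_{\pi,\pi'}$ exactly when $\pi$ and $\pi'$ both lie in $J$. The nerve of
the poset of such pairs is a subdivision of the nerve of $J$, so it is
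contractible. Now apply Theorem~\ref{svk}.
\end{proof}

We now have everything we need.

\begin{theorem}[Main Theorem]\label{main}
Let $P$ be the little cubes operad $\cC_k$ or a cofibrant $E_k$ operad.
\begin{enumerate}
\item For every reduced operad $Q$ and every non-empty finite set $V$, there is a
zigzag of weak equivalences, natural in $Q$,
\[
(P\otimes Q)(V)\ \simeq\ \hocolim_{\pi\le\pi'\text{ in }\Pi_V}\
\Big(\Conf_{\pi'}\times\prod_{B\in\pi}Q(B)\Big).
\]
\item The functor $P\otimes-$ preserves all weak equivalences of reduced operads.
\item If $Q$ is any $E_l$ operad then $P\otimes Q$ is an $E_{k+l}$ operad.
\end{enumerate}
\end{theorem}

\begin{proof}
By Section~\ref{standard} we may assume that $P$ is $\cC_k$ or $|W|$. Then (1) is
Proposition~\ref{formula}. It implies (2), since finite products and homotopy
colimits preserve weak equivalences. For (3), tensor $P$ with a zigzag of weak
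equivalences from $Q$ to $\cC_l$. By (2) this gives a zigzag of weak equivalences
from $P\otimes Q$ to $P\otimes\cC_l$. We continue it with
$P\otimes\cC_l\to\cC_k\otimes\cC_l\to\cC_{k+l}$, using
Propositions~\ref{formula} and~\ref{dunn}.
\end{proof}

\begin{remark}
The conclusion of (3) has the same form as its hypothesis, so it can be iterated.
If each $P_i$ is $\cC_{k_i}$ or a cofibrant $E_{k_i}$ operad, and $Q$ is any $E_l$
operad, then $P_1\otimes\dots\otimes P_r\otimes Q$ is an $E_n$ operad for
$n=k_1+\dots+k_r+l$. For general iterated products, \cite{fv} shows that such an
operad receives a map from an $E_n$ operad. The example $\Ass\otimes\Ass$ shows
that we cannot allow two arbitrary factors.
\end{remark}

\begin{remark}
The definition of $E_n$ operad in \cite{fv} also asks for the symmetric groups to
act freely. This passes from $Q$ to $P\otimes Q$. Since $P\otimes Q$ maps to
$\cC_k\otimes Q$, it is enough to consider $P=\cC_k$. If a permutation fixes an
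operation, then the addresses are constant on each of its cycles $I$. Equal cubes
cannot be separated, so by Lemma~\ref{bijection} restricting to $I$ gives an
element of $Q(I)$ fixed by that cycle. Hence $I$ has one element.
\end{remark}

\subsection{Why axial operads are not enough}

Following \cite{fv}, call a $\Sigma$-free operad $A$ \emph{axial} if each address
map $A(V)\to A(1)^V$ is a closed cofibration. The calculation of binary operations
in \cite{fv} might lead us to hope that this is all that is needed of one factor.
It is not. The reason is that three addresses can be separated in pairs and yet be
arranged in a cycle, which is impossible for intervals on a line.

\begin{theorem}\label{counter}
There is an axial $E_1$ operad $A$ such that $A\otimes\Ass$ is not an $E_2$ operad.
\end{theorem}

\begin{proof}
Let $N$ be the free monoid on the set $\mathbb{Z}/3$. Write $u\prec u'$ if $u$ and
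$u'$ differ in some position that they both have, and in the first such position the
letter of $u'$ is one more than the letter of $u$. This relation is asymmetric. It
is preserved by multiplying both words on the left by a common word, and by
multiplying them on the right by any words.

Let $A_0(V)$ be the set of families in $N^V$ for which $\prec$ induces a linear
order on $V$. Concatenation makes this an operad with a map to $\Ass$. The map is
surjective, as $0\prec10\prec110\prec\cdots$ is a linear order.

For a set $S$, let $ES$ be the simplicial set with $(ES)_m=S^{m+1}$, which is
contractible if $S$ is non-empty. (This way of making topological operads from
discrete ones is used, for example, in \cite{rubin}.) Apply $E$ to each fibre of
$A_0\to\Ass$ to obtain a simplicial operad $A_\bullet$, and let $A$ be its
realisation. Then $A\to\Ass$ is a weak equivalence, so $A$ is $E_1$. It is
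$\Sigma$-free, and $A_\bullet(V)$ is a simplicial subset of $(EN)^V$, so $A$ is
axial.

We use the description of tensor products with $\Ass$ due to Boardman and Vogt
\cite{bv79}. For a reduced operad $P$ in sets, an element of $(P\otimes\Ass)(V)$ is
a family $\alpha\in P(1)^V$ together with a linear order on $V$, taken up to
swapping consecutive elements $v,w$ for which $(\alpha_v,\alpha_w)$ is the pair of
addresses of a binary operation. To see this, note that these data form an operad
that receives interchanging maps from $P$ and $\Ass$. The inverse map sends such an
element to the ordered product of the $\alpha_v(x_v)$. It is well defined and
surjective because interchange expresses $p(x_1,\dots,x_r)$ as the product of the
$p_i(x_i)$ in any order.

We apply this to each $A_m$, with $|V|=3$. For a graph $\Gamma$ on $V$, let
$A(\Gamma)\subseteq(EN)^V$ consist of the families in which each adjacent pair lies
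in $A_\bullet(2)$, and let $\partial A(\Gamma)$ be the union of the $A(\Gamma')$ for
$\Gamma'\supsetneq\Gamma$. Let $c(\Gamma)$ be the number of linear orders on $V$ up
to swapping consecutive elements that are adjacent in $\Gamma$. If $\Gamma$ has
$e=0,1,2,3$ edges then $c(\Gamma)=6,4,2,1$ respectively. Taking the graphs in
decreasing order of size, $(A_\bullet\otimes\Ass)(V)$ is built by attaching
$c(\Gamma)$ copies of $A(\Gamma)$ along $\partial A(\Gamma)$, for each $\Gamma$.

Now $A(\Gamma)$ is the disjoint union, over the orientations of $\Gamma$, of the
simplicial sets $ES$, where $S\subseteq N^V$ is the set of families on which $\prec$
follows that orientation. Every orientation occurs, including the cyclic ones, since
$0\prec1\prec2\prec0$. So $A(\Gamma)$ has Euler characteristic $2^e$. By downward
induction on $\Gamma$, all the pairs $(A(\Gamma),\partial A(\Gamma))$ have finitely
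generated total homology, and
\[
2^e=\sum_{\Gamma'\supseteq\Gamma}\chi\big(A(\Gamma'),\partial A(\Gamma')\big).
\]
M\"obius inversion gives
$\chi(A(\Gamma),\partial A(\Gamma))=(-1)^{3-e}\,2^e$. There are $1,3,3,1$ graphs
with $0,1,2,3$ edges, so
\[
\chi\big((A\otimes\Ass)(3)\big)=-6+3\cdot2\cdot4-3\cdot4\cdot2+8=2 .
\]
But the space of configurations of three points in the plane has Euler
characteristic $0$.
\end{proof}

\begin{remark}
We can see exactly where the proof of the main theorem breaks down for $A$. Each
$A_m$ has hulls, so the description of the tensor product in
Proposition~\ref{coend} still holds. What fails is the comparison with configuration
spaces. The space of triples of addresses that are separated in pairs has eight
components, whereas there are only six ways to arrange three points on a line.
\end{remark}

\section{Future work}\label{sec:future}

The proof of Proposition~\ref{formula} uses the $E_k$ hypothesis only to verify
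condition (3) of Lemma~\ref{restrict} and to identify the spaces $P(\tau_\pi)$. That
condition makes sense for any simplicial operad that is free in each degree, and is
sufficient for tensoring with it to preserve weak equivalences. We do not know
whether it is also necessary. An answer would characterise the cofibrant operads that
are flat for the tensor product.

We have worked with weak homotopy equivalences throughout. Fiedorowicz and Vogt also
prove their theorem for equivariant homotopy equivalences, and we have not addressed
that version. Finally, round discs do not have hulls, so our solution of the word
problem does not apply to the little discs operads studied in \cite{sz}. It would be
interesting to know whether they too can be tensored with an arbitrary operad.

\end{document}
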